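\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Minimum metallic conductivity in the hybrid model of boron doped diamond CB$_x$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Metallic conduction of hole doped diamond is proved within the Anderson s-d hybrid model, with no expansion in concentration, hybridization or interaction. The twofold degeneracy of the valence band along the cubic axes leaves Bloch waves decoupled from identical single-level acceptors. When the Fermi level crosses this doublet, the Kubo conductivity at $T\to0$ is at least $e^2v_{\rm F}/(16\sqrt2\,\lambda)$, where $\lambda$ is a parameter of the pure host. The bound holds for every arrangement of impurities and every Hubbard repulsion on them. For noninteracting shallow acceptors the required position of the Fermi level is proved at arbitrarily small doping. For noninteracting $s$-like orbitals the conductivity is proved to diverge at low frequency, for almost every position of the impurity level.
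\end{abstract}

\maketitle

\noindent Superconductivity of boron doped diamond \cite{ekimov} raised the question of how acceptors turn this wide gap insulator into a metal. Pogorelov and Loktev \cite{pl} treated it in a multiband version of the Anderson hybrid model \cite{and}, with one level for each impurity ``dumbbell''. From group expansions of the self-energy they obtained a metal above a characteristic concentration, and they favored a scheme where two of the three valence subbands are not hybridized at all. Photoemission later placed the Fermi level of metallic samples inside diamond-like valence bands \cite{yokoya}. This leaves open whether the model conducts when all subbands are hybridized, the scattering is strong, and the carriers repel each other on the impurities.

The known routes to a proof of conduction do not reach this regime. The recently reported proofs of absolutely continuous spectrum \cite{oai} and of diffusion \cite{gao} in three dimensions concern independent particles in a weak random potential. At strong disorder, transport can survive due to exceptional unscattered waves \cite{dwp,jss,es,wrf}. The closest work is that of Huang, Wang, Ren and Fang \cite{huang}. They noticed that symmetry or topology can force nodes in the hybridization, and predicted a divergent conductivity from a Drude-type calculation, supported by numerics. For interactions with a built-in node, Wang, Ren, Gopalakrishnan and Vasseur \cite{wrgv} gave a Mazur-type bound at infinite temperature.

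Here the idea of unscattered waves is turned into a lower bound at every temperature, which stays finite as $T\to0$ and contains no impurity parameter. It rests on two points. First, the true cubic valence band has a degeneracy, absent from the three isotropic parabolas used in Ref.~\cite{pl}, which supplies such waves for \emph{any} impurity form factor. Second, their occupation number can be corrected so that its fluctuations are bounded in an arbitrary interacting Gibbs state, even a critical or ordered one.

We set $\hbar=k_{\rm B}=1$ and take a cube of $N$ cells and volume $V$, with a free surface. The Hamiltonian is
\begin{equation}
H=\sum_{x,y}(h_0)_{xy}a_x^\dagger a_y+\sum_{p,y}\left(\Gamma_{py}b_p^\dagger a_y+h.c.\right)+H_i .
\label{H}
\end{equation}
Here $x,y$ label host orbitals and $p$ impurity orbitals, spin included. The operator $h_0$ is a finite range tight-binding model of the valence band, with the symmetry of diamond and its top at zero energy. As in Ref.~\cite{pl}, the spin-orbit splitting is neglected. The impurities are placed arbitrarily, with a bounded number per cell. The hybridization $\Gamma$ is bounded, spin independent and of finite range. The term $H_i$ is \emph{any} sum of bounded, finite range, number conserving operators built from $b_p,b_p^\dagger$. It may contain random levels, Hubbard repulsion and exchange.

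For a Bloch wave with orbital amplitudes $u$ we write
\[
\langle p|\Gamma|{\bf k},u\rangle=N^{-1/2}{\rm e}^{i{\bf k}\cdot{\bf p}}\langle\gamma_p({\bf k})|u\rangle .
\]
The components of $\gamma_p$ along the band eigenvectors replace the constants $\gamma_j$ of Ref.~\cite{pl}. We begin with the assumption made there that all impurities have the same form factor, $\gamma_p({\bf k})=\gamma({\bf k})$, but put no restriction on its components.

Let $\langle\ldots\rangle$ be the Gibbs average at $\beta=1/T$ and chemical potential $\mu$. Let ${\cal L}O=[H-\mu\hat N,O]$, with $\hat N$ the particle number, and $O(t)={\rm e}^{it{\cal L}}O$. The Duhamel scalar product $(A,B)=\int_0^\beta d\tau\langle({\rm e}^{\tau{\cal L}}A^\dagger)B\rangle$ has the standard properties
\begin{equation}
({\cal L}A,B)=\langle[A^\dagger,B]\rangle,\quad (A,A)\le\frac\beta2\langle\{A,A^\dagger\}\rangle .
\label{duh}
\end{equation}
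If $X$ is the sum of particle coordinates along the cubic axis 1 and $J=i{\cal L}X$, the Kubo conductivity at switching rate $\eta$ is
\[
\sigma_N(\eta)=\frac{e^2}V\left(J,\frac\eta{\eta^2+{\cal L}^2}J\right).
\]
We shall bound $\sigma=\liminf_{\eta\to0}\liminf_{N\to\infty}\sigma_N(\eta)$. For any operator $A$, the Schwarz inequality gives
\begin{equation}
\sigma_N(\eta)\ge\frac{e^2}V\,\frac{|(J,A)|^2}{\eta(A,A)+\eta^{-1}({\cal L}A,{\cal L}A)} ,
\label{var}
\end{equation}
in the spirit of the bounds by almost conserved quantities \cite{mazur,jr,prosen}. The task is to find a good $A$.

On the axis ${\bf k}=(k_1,0,0)$, two valence subbands form the doublet $\Delta_5$ \cite{herman}, with energy $\varepsilon(k_1)$ and velocity $v=d\varepsilon/dk_1$. Let $\Omega$ be the open part of the axis where it is separated from the other bands. The rotation by $\pi$ about the axis acts on the doublet as a scalar and reverses ${\bf k}_\perp$. Hence there is no splitting linear in ${\bf k}_\perp$, and
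\begin{equation}
\tfrac12|\varepsilon_1({\bf k})-\varepsilon_2({\bf k})|\le\lambda(k_1)k_\perp^2+O(k_\perp^3)
\label{split}
\end{equation}
with a continuous $\lambda>0$ determined by $h_0$ alone.

Let $(y_1,y_2)$ be the projection of $\gamma({\bf k})$ on these two subbands, in an analytic orthonormal basis of their span. The unit vector $u=(-y_2^*,y_1^*)/|y|$ obeys $\langle\gamma|u\rangle=0$, so this wave is decoupled from all the impurities. (If $y\equiv0$, take a basis vector.) It is not an eigenvector of $h_0$. However, with $\varepsilon({\bf k})=\langle u|h_0|u\rangle$, the norm of $(h_0-\varepsilon)u$ does not exceed the half-splitting, Eq.~\ref{split}.

Now put ${\bf k}_\perp=\sqrt\eta\,{\bm\kappa}$. The lowest nonzero term of the Taylor expansion of $y$ in ${\bf k}_\perp$ is analytic in $(k_1,{\bm\kappa})$, so it vanishes only on a closed null set. Take a real smooth function $\varphi(k_1,{\bm\kappa})$, compactly supported in $\Omega\times\mathbb R^2$ outside that set, and define
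\[
f({\bf k})=\varphi(k_1,{\bf k}_\perp/\sqrt\eta),\quad P=|u\rangle\langle u|,\quad F=fP .
\]
For small $\eta$ the support $S$ of $f$ has volume $O(\eta)$. On $S$ the vector $u$ is smooth, $\partial_1f$ and $\partial_1u$ are bounded uniformly in $\eta$, and
\begin{equation}
\|(h_0-\varepsilon)u\|\le C\eta,\quad|\langle\gamma_p|u\rangle|\le C\eta .
\label{small}
\end{equation}
The estimates below use only these properties. The constants $C$ may depend on $T$, $\varphi$ and the bounds on the couplings, but not on $\eta$, $N$ or the impurity positions. They are uniform in $\mu$ on bounded intervals.

A matrix function of ${\bf k}$ will also denote its real space kernel restricted to the cube, and $\hat B$ is the second quantization of a one-body operator $B$. Let $\xi$ be the scalar function $\varepsilon({\bf k})-\mu$, extended smoothly outside $S$. We write $n=n(\xi)$ for its Fermi function and $m=n(1-n)$. At fixed $\eta$ all these kernels decay faster than any power. So the rows of their products and functions are bounded in $\ell^2$, and tend to the infinite crystal rows with growing distance from the surface. The surface therefore adds only $o(N)$ to each extensive quantity, and such terms are omitted.

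The natural choice in Eq.~\ref{var} is $Q=\hat F$. But $(Q,Q)$ is a static susceptibility of the interacting system, on which we have no a priori bound. We avoid it as follows.

Call $B$ admissible if $B({\bf k})$ is smooth, uniformly bounded, supported in $S$, and $PB=B$. Let $z$ run over all orbitals, host and impurity, with Fermi operators $d_z$, and let $d^\dagger[\psi]=\sum_z\psi_zd_z^\dagger$. Put $h=h_0+\Gamma+\Gamma^\dagger-\mu$ and $R_B=hB-B\xi$. Since $H_i$ commutes with the host operators,
\begin{equation}
{\cal L}a^\dagger[B\psi]=a^\dagger[B\xi\psi]+d^\dagger[R_B\psi]
\label{eom}
\end{equation}
exactly. By Eq.~\ref{small}, the elements of $R_B{\rm e}^{it\xi}$ are Fourier integrals of functions of size $O(\eta)$ over a volume $O(\eta)$. Hence, for all $t$,
\begin{equation}
|(R_B{\rm e}^{it\xi})_{zy}|\le C\eta^2,\quad\sum_y|(R_B{\rm e}^{it\xi})_{zy}|^2\le C\eta^3 .
\label{rows}
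\end{equation}

The Fermi function obeys $-n'(E)=\int w(t){\rm e}^{iEt}dt$, with $w(t)=Tt/(2\sinh\pi Tt)$. Let $d\nu=w(t)\,dt\,ds$, $0\le s\le1$. This measure is positive, of mass $\beta/4$, and decays exponentially in $t$. Integrating Eq.~\ref{eom} in time gives
\begin{eqnarray}
n({\cal L})a^\dagger[B\psi]&=&a^\dagger[Bn\psi]\notag\\
&-&\int d\nu\,d^\dagger[R_B{\rm e}^{i(1-s)t\xi}\psi](st).
\label{nL}
\end{eqnarray}
In the eigenbasis of $H-\mu\hat N$ one checks that
\begin{equation}
\langle GO\rangle=\langle\{n({\cal L})G,O\}\rangle
\label{kms}
\end{equation}
for any $G$ and $O$. The use of such an identity together with the locality of dynamics is due to Hastings \cite{hastings}. With $e_y$ the basis vectors, put $G_y=n({\cal L})a^\dagger[Be_y]$ and define
\begin{equation}
A_B=\hat B-\sum_y\{G_y,a_y\}=\hat B-{\rm Tr}\,Bn+\Phi_B .
\label{A}
\end{equation}
According to Eq.~\ref{nL},
\begin{eqnarray*}
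\Phi_B&=&\sum_z\int d\nu\,\{d_z^\dagger(st),\alpha_z\},\\
\alpha_z&=&\sum_y(R_B{\rm e}^{i(1-s)t\xi})_{zy}a_y .
\end{eqnarray*}
Apply Eq.~\ref{kms} to $\langle a^\dagger[Be_y]\,a_yO\rangle$ and use $\{G,aO\}=\{G,a\}O+a[O,G]$. The anticommutator cancels against the subtraction in Eq.~\ref{A}, which leaves
\begin{eqnarray}
\langle A_BO\rangle&=&\sum_y\langle a_y[O,a^\dagger[Bne_y]]\rangle\notag\\
&-&\sum_z\int d\nu\,\langle\alpha_z[O,d_z^\dagger(st)]\rangle .
\label{key}
\end{eqnarray}
This is the key identity. The operator $O$ enters only through commutators, so $A_B$ has no long range correlations, whatever the state of the impurities.

The correction $\Phi_B$ is small and local. We use the fermionic Lieb-Robinson bound \cite{lr,nsy} in the following form. Let $d_z^{(r)}(t)$ be evolved by the terms of $H$ inside the ball of radius $r$ around $z$, in lattice units. Then $\|d_z(t)-d_z^{(r)}(t)\|\le C{\rm e}^{v_L|t|-r}$ for some constant $v_L$.

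Thus $d_z^\dagger(t)$ is a telescopic sum of odd operators supported in balls of radii $r=1,2,\ldots$, with norms below $C\min(1,{\rm e}^{v_L|t|-r})$. Each of them anticommutes with the part of $\alpha_z$ outside its ball. By Eq.~\ref{rows}, the part inside has norm below $C\eta^2r^{3/2}$. Integration with $d\nu$ gives
\begin{equation}
\Phi_B=\sum_{z,r}\Phi_{z,r},\quad\|\Phi_{z,r}\|\le C\eta^2{\rm e}^{-r/\ell},
\label{loc}
\end{equation}
with $\ell$ independent of $\eta$. Here $\Phi_{z,r}$ is supported in the ball of radius $r$ around $z$ and conserves the particle number. In particular, Eq.~\ref{key} at $O=1$ yields
\begin{equation}
\langle\hat B\rangle={\rm Tr}\,Bn+O(\eta^2N).
\label{mean}
\end{equation}

From now on $A$, $\Phi$ and $R$ refer to $B=F$. An operator $O$ supported on $q$ orbitals obeys $\|[Q,O]\|\le4q\|F\|\,\|O\|$. Indeed, only a part of $F$ of rank at most $2q$ contributes to the commutator, and $\|\hat B\|$ is bounded by the trace norm of $B$. Together with Eq.~\ref{loc} and the above expansion of $d_z^\dagger(t)$, this gives
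\begin{eqnarray}
&&\|[X,\Phi]\|+\|[A^\dagger,A]\|\le C\eta^2N,\notag\\
&&\|[\Phi^\dagger,[H,\Phi]]\|\le C\eta^4N,\quad\|[\Phi^\dagger,a_x^\dagger]\|\le C\eta^2,\notag\\
&&\|[A^\dagger,d_z^\dagger(t)]\|\le C(1+|t|)^4 .
\label{comm}
\end{eqnarray}
We can now evaluate the three entries of Eq.~\ref{var}. The factors 2 below come from spin.

(i) By Eq.~\ref{duh}, $(J,A)=-i\langle[X,A]\rangle$, and $\Phi$ contributes $O(\eta^2N)$. The operator $-i[X,Q]$ is the second quantization of $\partial_1F=B+B^\dagger$, where $B=\frac12(\partial_1f)P+fP\partial_1P$ is admissible. Since ${\rm tr}\,\partial_1F=\partial_1f$, Eq.~\ref{mean} gives
\begin{equation}
(J,A)=2\sum_{\bf k}n\,\partial_1f+O(\eta^2N).
\label{JA}
\end{equation}

(ii) Put $O=A^\dagger$ in Eq.~\ref{key}. The second sum is $O(\eta^{3/2}N)$, by $\|\alpha_z\|\le C\eta^{3/2}$ and Eq.~\ref{comm}. In the first sum, $\Phi^\dagger$ gives
\[
\sum_x\Big\langle\Big(\sum_y(Fn)_{xy}a_y\Big)[\Phi^\dagger,a_x^\dagger]\Big\rangle=O(\eta^2N),
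\]
while $Q$ gives $\sum_y\langle a_ya^\dagger[F^2ne_y]\rangle$. The latter equals ${\rm Tr}\,F^2n(1-n)+O(\eta^2N)$, by Eq.~\ref{mean} with $B=F^2n$. The other ordering $\langle A^\dagger A\rangle$ differs by $O(\eta^2N)$, so Eq.~\ref{duh} yields
\begin{equation}
(A,A)\le2\beta\sum_{\bf k}mf^2+O(\eta^{3/2}N).
\label{AA}
\end{equation}

(iii) Since $H_i$ commutes with $Q$, the quantity $({\cal L}Q,{\cal L}Q)=\langle[Q,[H,Q]]\rangle$ is the average of the second quantized $[F,[h,F]]$. In the bulk $FR=0$, because $P(h_0-\varepsilon)P=0$. Therefore $[F,[h,F]]=-RF-FR^\dagger$, and
\[
({\cal L}Q,{\cal L}Q)=-2\,{\rm Re}\sum_z\langle a^\dagger[FR^\dagger e_z]\,d_z\rangle .
\]
Insert Eqs.~\ref{kms} and \ref{nL}. The term ${\rm Tr}\,FnR^\dagger$ vanishes for the same reason, and there remains
\[
({\cal L}Q,{\cal L}Q)=2\,{\rm Re}\int d\nu\,{\rm Tr}\left[{\cal C}(st)R\,{\rm e}^{i(1-s)t\xi}R^\dagger\right],
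\]
where ${\cal C}_{zz'}(t)=\langle\{d_z,d_{z'}^\dagger(t)\}\rangle$. In the scalar product $\langle\{O_1^\dagger,O_2\}\rangle$, the operators $d_z^\dagger$ are orthonormal and the evolution is unitary. So $\|{\cal C}\|\le1$ and $({\cal L}Q,{\cal L}Q)\le\frac\beta2{\rm Tr}\,R^\dagger R=O(\eta^3N)$. Since $({\cal L}\Phi,{\cal L}\Phi)=O(\eta^4N)$ by Eq.~\ref{comm}, the triangle inequality gives
\begin{eqnarray}
&&({\cal L}A,{\cal L}A)\le\beta\sum_{\bf k}\zeta^2f^2+O(\eta^{7/2}N),\label{LA}\\
&&\zeta^2=\|(h_0-\varepsilon)u\|^2+\frac1N\sum_p|\langle\gamma_p|u\rangle|^2,\notag
\end{eqnarray}
where the sum over $p$ is for one spin projection.

In the scaled variables $\sum_{\bf k}\to\eta V\int d\rho$, with $d\rho=dk_1d^2\kappa/(2\pi)^3$, and $\zeta\le\eta\zeta_0+o(\eta)$ with $\zeta_0=\lambda\kappa^2$. Substitute Eqs.~\ref{JA}--\ref{LA} into Eq.~\ref{var}. Both the numerator and the denominator are of order $\eta^2$, and all the error terms drop out as $\eta\to0$. After an integration by parts in $k_1$,
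\[
\sigma\ge2e^2\beta\,\frac{\left(\int d\rho\,mv\varphi\right)^2}{\int d\rho\,(m+\zeta_0^2/2)\varphi^2}.
\]
The allowed $\varphi$ are dense in the corresponding weighted $L^2$ space. Taking the supremum over them,
\begin{equation}
\sigma\ge2e^2\beta\int d\rho\,\frac{m^2v^2}{m+\zeta_0^2/2}.
\label{gen}
\end{equation}
The integral over ${\bm\kappa}$ is elementary, and we arrive at the main result. \emph{For the model of Eq.~\ref{H} with a common form factor, at any $T>0$ and $\mu$, for any impurity positions and any $H_i$,}
\begin{equation}
\sigma\ge\frac{e^2}{4\sqrt2\,\pi}\int_\Omega dk_1\,\frac{\beta m^{3/2}v^2}{\lambda}.
\label{main}
\end{equation}
Let the Fermi level cross the doublet at $\pm k_{\rm F}\in\Omega$, with velocity $v_{\rm F}\neq0$. Since $\int\beta m^{3/2}d\varepsilon=\pi/8$,
\begin{equation}
\liminf_{T\to0}\sigma\ge\frac{e^2v_{\rm F}}{16\sqrt2\,\lambda(k_{\rm F})}.
\label{min}
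\end{equation}
So neither disorder nor correlations on the impurities can make this system an insulator.

Near the band top, $h_0$ has the form \cite{dkk}
\[
h_{\alpha\alpha}=-D_1k_\alpha^2-D_2(k^2-k_\alpha^2),\quad h_{\alpha\alpha'}=-D_3k_\alpha k_{\alpha'},
\]
with positive hole masses. For $D=D_1-D_2\neq0$, second order perturbation theory in ${\bf k}_\perp$ gives, at $k_{\rm F}\to0$,
\[
\lambda=\frac{|D-D_3|}{2|D|}\max(|D+D_3|,|D_3|),\quad v_{\rm F}=2D_2k_{\rm F}.
\]
Then the right side of Eq.~\ref{min} is $e^2k_{\rm F}/\hbar$ times the number $D_2/(8\sqrt2\,\lambda)$. This has the form of Mott's minimum metallic conductivity \cite{mott}, here as an inequality for the given model.

It remains to locate the Fermi level $\varepsilon_{\rm F}$ at given doping. We do so under the conditions of Ref.~\cite{pl}. Namely, $H_i=\varepsilon_0\sum_pb_p^\dagger b_p$, each cell is occupied independently with probability $c$, and for each spin there are as many holes as impurities, $N_i\approx cN$. Let ${\cal N}(E)$ be the number of levels above $-E$, per spin, and ${\cal N}_0(E)\sim E^{3/2}N$ the same number for the host. We count them with periodic boundaries, which changes the counts by $O(N^{2/3})$. Interlacing of eigenvalues gives
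\begin{equation}
{\cal N}_0(E)\le{\cal N}(E)\le{\cal N}_0(E)+N_i .
\label{inter}
\end{equation}
Thus at most $N_i$ levels lie above the band top, however many subbands are hybridized. The tripled capacity of split bands, suggested in Ref.~\cite{pl} for equal $\gamma_j$, cannot bring $\varepsilon_{\rm F}$ to positive energies.

To see that $\varepsilon_{\rm F}$ is strictly negative, let
\[
{\cal G}({\bf r})=\frac1N\sum_{\bf k}{\rm e}^{i{\bf k}\cdot{\bf r}}\langle\gamma|(-h_0)^{-1}|\gamma\rangle,
\]
understood as the convergent integral at $N\to\infty$. A single impurity binds a hole if $\varepsilon_0+{\cal G}(0)>0$. Suppose that
\begin{equation}
2\theta\equiv|{\cal G}({\bf r})|-\varepsilon_0-{\cal G}(0)>0
\label{shallow}
\end{equation}
for some lattice vector ${\bf r}\neq0$. This holds for every sufficiently shallow level coupled to the band top, and it implies $\varepsilon_0<0$.

Discard the ${\cal N}_0(2E)$ host states above $-2E$, and let $\Pi$ project on the other host states. By the Schur complement formula, the number of levels above $-E$ in the remaining problem equals the number of positive eigenvalues of the $N_i\times N_i$ matrix
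\[
M=\varepsilon_0+E+\Gamma\Pi(-E-h_0)^{-1}\Gamma^\dagger\ge\varepsilon_0 .
\]
As $E\to0$, its elements tend to $\varepsilon_0\delta_{pp'}+{\cal G}({\bf p}-{\bf p}')$, by dominated convergence. So for small $E$ each pair of impurities at separation ${\bf r}$ carries a unit vector on which the average of $M$ is below $-\theta$.

By the law of large numbers there are $q\ge c^2N/3$ disjoint pairs of this kind. On the span of their vectors, $M$ has trace below $-q\theta$ and no eigenvalue below $-|\varepsilon_0|$. Hence it has at least $q\theta/|\varepsilon_0|$ negative eigenvalues, and
\[
{\cal N}(E)\le N_i-\frac{\theta c^2N}{3|\varepsilon_0|}+{\cal N}_0(2E).
\]
Together with the left side of Eq.~\ref{inter}, this proves for all small $c>0$ that
\begin{equation}
C_1c^{4/3}\le-\varepsilon_{\rm F}\le C_2c^{2/3},
\label{EF}
\end{equation}
with positive constants $C_{1,2}$. Our estimates are uniform in $\mu$, so Eq.~\ref{min} applies at fixed doping and, for $D\neq0$, gives a residual conductivity of at least ${\rm const}\cdot c^{2/3}$. \emph{With shallow acceptors this model is a metal at arbitrarily small doping.} It has no critical concentration.

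An alternative hybridization scheme allows for dumbbells of different orientations, and for arbitrary larger clusters. Let every impurity atom carry an $s$-like orbital, centered at a tetrahedral interstitial or lattice site. The hopping between these orbitals is included in $H_i$.

Through each such site passes a mirror plane of the crystal parallel to $(01\bar1)$. Let $k_3$ be the component of ${\bf k}$ normal to it. At $k_3=0$ the reflections in all these planes act on a Bloch wave in the same way, since they differ by lattice translations along the normal. So an odd wave has $\langle\gamma_p|u\rangle=0$ for all $p$. This is a symmetry node of the type considered in Ref.~\cite{huang}.

Now let $\Omega$ be the part of the plane $k_3=0$ where the odd band is nondegenerate. It is almost all of the plane if $D_3\neq0,D$, as is seen along $[011]$ and by analyticity. Take $u$ to be the eigenvector of this band, $v=\partial_1\varepsilon$, and $f=\varphi(k_1,k_2,k_3/\eta)$. Then Eq.~\ref{small} and the other properties of $F$ hold again. Here $\zeta_0=g|\kappa|$, with $\kappa=k_3/\eta$ and $g^2$ any positive continuous upper bound on $N^{-1}\sum_p|\partial_3\langle\gamma_p|u\rangle|^2$. Thus Eq.~\ref{gen}, with $d\rho=d^2k\,d\kappa/(2\pi)^3$, gives for any $H_i$
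\begin{equation}
\sigma\ge\frac{\sqrt2\,e^2}{4\pi^2}\int_\Omega d^2k\,\frac{\beta m^{3/2}v^2}{g}.
\label{slab}
\end{equation}
At $T\to0$ this tends to $(\sqrt2e^2/32\pi)\oint dl\,v^2/(g|\nabla\varepsilon|)$, taken along the Fermi contour of the odd band, if that contour is regular.

Without interaction, a stronger result holds in this scheme. Let $H_i$ be quadratic and let $\varepsilon_0$ be a common shift of all the impurity levels. \emph{At any $T>0$ and $\mu$, for almost every $\varepsilon_0$ and all sufficiently small $\eta$,}
\begin{equation}
\limsup_{N\to\infty}\sigma_N(\eta)\ge\frac{\rm const}{\sqrt\eta\,|\ln\eta|}.
\label{div}
\end{equation}
Up to the logarithm, this proves as a lower bound the exponent $1/2$ predicted in Ref.~\cite{huang}.

For the proof, include $H_i$ in $h$ and restrict $\varepsilon_0$ to a bounded interval. Take $f=\varphi(k_1,k_2,k_3/\delta)$, with $\varphi\not\equiv0$ supported where $v>0$, and a width $\delta$ to be chosen. In Eq.~\ref{var} we use $A=\hat Y-\langle\hat Y\rangle$, where
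\[
Y=\eta\int_0^{1/\eta}dt\,{\rm e}^{-iht}F^2{\rm e}^{iht}.
\]
In the Hilbert-Schmidt norm, $\|Y\|_2\le\|F^2\|_2$ and $\|[h,Y]\|_2\le2\eta\|F^2\|_2$. For free fermions $(A,A)\le\frac\beta4\|Y\|_2^2$, and similarly for ${\cal L}A$. So the denominator of Eq.~\ref{var} is below $C\eta\delta N$.

In the numerator, $(J,A)={\rm Tr}\,KY$ with $K=-i[n(h),X]$, where $X$ is now the one-body coordinate. The Fourier representation of $n'$ shows that $\|K\|\le\frac\beta4\|[h,X]\|$. By Eq.~\ref{JA}, with $f^2$ and $\delta$ in place of $f$ and $\eta$, we have ${\rm Tr}\,KF^2\ge C_3\delta N$ for small $\delta$, with $C_3>0$. To compare $Y$ with $F^2$, introduce
\[
W(t)={\rm e}^{-iht}F{\rm e}^{i\xi t}-F=-i\int_0^tds\,{\rm e}^{-ihs}R\,{\rm e}^{i\xi s}.
\]
Since ${\rm e}^{-iht}F^2{\rm e}^{iht}=(F+W)(F+W)^\dagger$ and $\|F+W\|_2=\|F\|_2$,
\[
|{\rm Tr}\,K(Y-F^2)|\le2\|K\|\,\|F\|_2\sqrt Z\le C\sqrt{\delta NZ},
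\]
where $Z=\eta\int_0^{1/\eta}\|W\|_2^2dt$. Hence there is a constant $C_4>0$ such that $Z\le C_4\delta N$ implies $\sigma_N(\eta)\ge{\rm const}\cdot\delta/\eta$.

Now $u$ is an eigenvector of $h_0$, so in the bulk $R=\Gamma F$, whose range lies in the impurity subspace. For a vector $\psi$ in that subspace we use spectral averaging \cite{ch}: its spectral measure, integrated over all $\varepsilon_0$, equals $\|\psi\|^2dE$. Indeed, for ${\rm Im}\,\omega>0$ the impurity block of $(h-\omega)^{-1}$ is $(\varepsilon_0+\Sigma)^{-1}$, where $\Sigma$ is independent of $\varepsilon_0$ and ${\rm Im}\,\Sigma<0$. By residues, the integral of its imaginary part over $\varepsilon_0$ is $\pi$ times the unit matrix.

Apply this to the columns of $\Gamma F$ in the eigenbasis of $\xi$. The Plancherel formula gives
\[
\int d\varepsilon_0\,\|W(t)\|_2^2\le2\pi t\,\|\Gamma F\|_2^2\le Ct\delta^3N .
\]
So $Z>C_4\delta N$ only on a set of $\varepsilon_0$ of measure at most $C\delta^2/\eta$. By Fatou's lemma, the same bound holds for the set of $\varepsilon_0$ which are exceptional for all large $N$.

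Choose $\eta_j=2^{-j}$ and $\delta_j=\sqrt{\eta_j}/j$. The measures $C/j^2$ are summable, so by the Borel-Cantelli lemma almost every $\varepsilon_0$ is exceptional for only finitely many $j$. Finally, $\sigma_N(\eta)\ge\sigma_N(\eta_j)/2$ for $\eta_j/2\le\eta\le\eta_j$. This proves Eq.~\ref{div}.

In conclusion, metallization in the hybrid model of doped diamond needs no special choice of hybridization constants and no weak scattering. Once the Fermi level crosses the $\Delta_5$ doublet, the conductivity obeys the bound of Eq.~\ref{min} at any strength of disorder and of interaction on the impurities. For noninteracting shallow acceptors this is so at arbitrarily small doping. With interaction, we took $\mu$ as given and did not derive its dependence on doping. Nor do our bounds determine the spectral type.

The results concern Eq.~\ref{H}. Spin-orbit coupling, phonons, Coulomb scattering on the host orbitals, and the orbitally degenerate level of substitutional boron all act on the waves used here. Real CB$_x$ is insulating below a boron density of about $4.5\times10^{20}$ cm$^{-3}$ \cite{klein}. By Eqs.~\ref{min} and \ref{EF}, shallow levels with the form factor and filling assumed in Ref.~\cite{pl} cannot produce this threshold without interaction or effects of that kind.

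\begin{thebibliography}{99}
\bibitem{ekimov} E.A. Ekimov \emph{et al.}, Nature {\bf 428}, 542 (2004).
\bibitem{pl} Yu.G. Pogorelov and V.M. Loktev, \emph{A possible scenario of metallization in boron doped diamond CB$_x$}, arXiv preprint (May 2004).
\bibitem{and} P.W. Anderson, Phys. Rev. {\bf 124}, 41 (1961).
\bibitem{yokoya} T. Yokoya \emph{et al.}, Nature {\bf 438}, 647 (2005).
\bibitem{oai} OpenAI, \emph{Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three}, preprint, github.com/openai/math (2026).
\bibitem{gao} Y. Gao, arXiv:2612.44282. This proposed proof relies on estimates from Ref.~\cite{oai}; neither work is used here.
\bibitem{dwp} D.H. Dunlap, H.-L. Wu, and P.W. Phillips, Phys. Rev. Lett. {\bf 65}, 88 (1990).
\bibitem{jss} S. Jitomirskaya, H. Schulz-Baldes, and G. Stolz, Commun. Math. Phys. {\bf 233}, 27 (2003).
\bibitem{es} A. Elgart and S. Sodin, arXiv:1409.8009.
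\bibitem{wrf} Y.-P. Wang, J. Ren, and C. Fang, arXiv:2404.16927.
\bibitem{huang} S. Huang, Y.-P. Wang, J. Ren, and C. Fang, arXiv:2511.09629.
\bibitem{wrgv} Y.-P. Wang, J. Ren, S. Gopalakrishnan, and R. Vasseur, arXiv:2501.08381.
\bibitem{mazur} P. Mazur, Physica {\bf 43}, 533 (1969).
\bibitem{jr} P. Jung and A. Rosch, Phys. Rev. B {\bf 75}, 245104 (2007).
\bibitem{prosen} T. Prosen, Phys. Rev. E {\bf 89}, 012142 (2014).
\bibitem{herman} F. Herman, Phys. Rev. {\bf 88}, 1210 (1952).
\bibitem{hastings} M.B. Hastings, Phys. Rev. Lett. {\bf 93}, 126402 (2004).
\bibitem{lr} E.H. Lieb and D.W. Robinson, Commun. Math. Phys. {\bf 28}, 251 (1972).
\bibitem{nsy} B. Nachtergaele, R. Sims, and A. Young, arXiv:1705.08553, Sec.~3.
\bibitem{dkk} G. Dresselhaus, A.F. Kip, and C. Kittel, Phys. Rev. {\bf 98}, 368 (1955).
\bibitem{mott} N.F. Mott, Philos. Mag. {\bf 26}, 1015 (1972).
\bibitem{ch} J.-M. Combes and P.D. Hislop, J. Funct. Anal. {\bf 124}, 149 (1994).
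\bibitem{klein} T. Klein \emph{et al.}, Phys. Rev. B {\bf 75}, 165313 (2007).
\end{thebibliography}
\end{document}
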